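\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\operatorname{opt}}

\begin{document}

\title{Longest Path on Interval Graphs:\\ A Short Proof of Polynomial Fixed-Parameter Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giannopoulou, Mertzios, and Niedermeier showed that, after linear-time preprocessing, a longest path of an $n$-vertex interval graph can be found in $O(k^{9}n)$ time, where $k$ is the vertex deletion number to proper interval graphs. We give a short, self-contained proof of their theorem. We describe a path by the set of points at which its consecutive intervals meet. Modifying a path then amounts to keeping a graph on these points connected. Three elementary data reductions leave $O(k^{2})$ weighted intervals, and a single recurrence solves the remaining instance. The running time improves to $O(n+k^{8})$, and it is also $O(k^{6}n)$.
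\end{abstract}

\section{Introduction}

A polynomial-time algorithm of high degree may be slow only because of a small part of its input. The ``FPT inside~P'' program of Giannopoulou, Mertzios, and Niedermeier~\cite{GMN} measures that part by a parameter $k$, and asks for running times that are polynomial in $k$ and linear in the input size. Their case study is \textsc{Longest Path on Interval Graphs}. The problem can be solved in $O(n^{4})$ time~\cite{IMN}, and it is trivial on proper interval graphs, whose components have Hamiltonian paths~\cite{Bertossi}. This suggests taking for $k$ the least number of vertices whose deletion leaves a proper interval graph. The main theorem of~\cite{GMN} (Theorem~10 there) gives an $O(k^{9}n)$-time algorithm, after $O(n+m)$ preprocessing on a graph with $m$ edges.

The proof in~\cite{GMN} takes twenty-nine lemmas. Much of it is spent on controlling the order of the vertices in so-called normal paths. Moreover, the reduced graph may still have $\Theta(n)$ vertices, so it needs a dynamic program tailored to its structure. The purpose of this paper is to remove both complications.

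\medskip\noindent\textbf{Related work.}
We know of no other proof of the theorem. From~\cite{GMN} we keep the greedy approximation of $k$, the notion of a semi-proper representation, and the idea of cutting the line at the endpoints of the deleted intervals and contracting the connected pieces in between. Our first reduction is a version of theirs. Our third reduction serves the same purpose as their second one, namely thinning out large cliques, but it works differently.

That the contact points of a path of intervals can be visited from left to right is due to Keil~\cite{Keil}. It was stated explicitly by Balister, Gy\H{o}ri, Lehel, and Schelp~\cite[Lemma~2.3]{BGLS}; see also Joos~\cite{Joos}. These two papers also use the fact that an interval through a contact point can be inserted into the path. Lemma~\ref{lem:monotone} extends Keil's lemma from paths to connected graphs. The connectivity notion behind it, in which each hyperedge supplies one edge, is familiar from hypergraphic matroids~\cite{FKK}.

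Our recurrence splits a solution at the interval that ends last. So do the algorithm of Ioannidou, Mertzios, and Nikolopoulos~\cite{IMN}, its refinement in~\cite{GMN}, and dynamic programs for scheduling unit jobs~\cite{BCD}. Marking a bounded number of best representatives is a standard kernelization technique; see~\cite{BJK} for path problems. Path and cycle covers of general graphs have been studied under the same parameter in~\cite{GKSSZ}.

\medskip\noindent\textbf{Our contribution.}
We prove all three statements of the main theorem of~\cite{GMN}, with a better running time in the third (Theorem~\ref{thm:main}). Call a set of points \emph{linked} if it can be connected by edges that lie in distinct intervals. The number of vertices of a longest path is the largest number of intervals met by a linked set (Lemma~\ref{lem:paths}). A linked set prescribes no order of the intervals, and so each data reduction in Section~\ref{sec:reductions} has a proof of one or two paragraphs. The reductions leave $O(k^{2})$ weighted intervals (Section~\ref{sec:small}). At this size no further structure is needed, and Section~\ref{sec:algorithm} finishes with a recurrence that is valid for every weighted interval graph. No result of the papers above is used without proof.

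\medskip\noindent\textbf{Notation.}
A \emph{family} is a finite list of closed intervals $v=[l_v,r_v]$ with positive integer weights. Its members may coincide or be single points. A \emph{path} in a family is a simple path in its intersection graph, and the weight of the path is the total weight of its members.

As in~\cite{GMN}, the input graph $G$ has $n\geq 1$ vertices and $m$ edges, and comes with an interval representation whose $2n$ endpoints are distinct and sorted. We number the endpoints $1,\dots,2n$, identify each vertex with its interval, and give it weight~$1$. A representation is \emph{proper} if no interval contains another. A set $D$ is a \emph{proper interval deletion set} if $G\setminus D$ has a proper representation, and $k$ is the minimum size of such a set. A \emph{claw} is an induced $K_{1,3}$; it has one \emph{center} and three \emph{leaves}. Inside $O(\cdot)$, the parameters $k$ and $|D|$ are read as $1$ if they are~$0$.

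\section{Data reductions on interval graphs}\label{sec:reductions}

We begin with the two preprocessing steps. By a theorem of Roberts~\cite{Roberts}, an interval graph has a proper representation if and only if it has no claw. (The middle leaf of a claw lies inside the center, and the converse follows from Theorem~\ref{thm:semiproper} below.) The first step is the greedy algorithm of~\cite{GMN}.

\begin{theorem}\label{thm:approx}
In $O(n+m)$ time one can find a proper interval deletion set $D$ with $|D|\leq 4k$.
\end{theorem}

\begin{proof}
Start with $D=\emptyset$ and consider every vertex $u$ once, skipping it if $u\in D$ or $N(u)\subseteq D$. In $N(u)\setminus D$, find the vertex $a$ with the smallest right endpoint and the vertex $c$ with the largest left endpoint. Then $u$ is the center of a claw in $G\setminus D$ if and only if some $b\in N(u)\setminus D$ satisfies $r_a<l_b<r_b<l_c$. If there is such a $b$, add $u,a,b,c$ to $D$. This takes $O(1+\deg(u))$ time. Deletions create no claws, so in the end $G\setminus D$ has none. Finally, $D$ is a union of disjoint claws, and each of them meets every proper interval deletion set.
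\end{proof}

\begin{definition}[\cite{GMN}]
A representation of $G$ is \emph{semi-proper} if, whenever one interval contains another, some claw of $G$ includes both.
\end{definition}

\begin{theorem}\label{thm:semiproper}
In $O(n)$ time one can find a semi-proper representation of $G$ with distinct, sorted endpoints.
\end{theorem}

\begin{proof}
Split the sorted list into maximal runs of left endpoints and maximal runs of right endpoints. Permuting a run does not change the graph. First order each run of left endpoints as the corresponding right endpoints are ordered. Then order each run of right endpoints as the corresponding left endpoints are now ordered. Each step is one scan with a bucket for every run.

Suppose that afterwards $l_u<l_v<r_v<r_u$. By the second step, $r_v$ and $r_u$ are in different runs. Hence that step did not change their order, and by the first step $l_u$ and $l_v$ are in different runs too. So there are vertices $a,c$ with $l_u<r_a<l_v$ and $r_v<l_c<r_u$. Then $u$ is the center of a claw with leaves $a,v,c$.
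\end{proof}

\subsection{Linked sets}

\begin{definition}
Let $\I$ be a family and let $Q$ be a finite nonempty set of points. A \emph{linking} of $Q$ is a connected multigraph on $Q$, without loops, in which every edge is assigned a member of $\I$ containing both of its ends. This member is the \emph{link} of the edge, and different edges must have different links. If $Q$ has a linking, then $Q$ is \emph{linked}. The \emph{value} of $Q$ is the total weight of the members of $\I$ that meet $Q$. We write $\opt(\I)$ for the maximum value of a linked set.
\end{definition}

Every single point forms a linked set. A linking is \emph{monotone} if it is the path that visits $Q$ from left to right.

\begin{lemma}\label{lem:monotone}
Every linked set has a monotone linking.
\end{lemma}

\begin{proof}
Take a linking of $Q$ in which the sum of $|p-q|$ over all edges $pq$ is minimum. It is a tree. Suppose that it has an edge $pq$ with $p<x<q$ for some $x\in Q$. Removing this edge leaves two components, and one of the edges $px$, $xq$ joins them again. The new edge is shorter and can use the link of $pq$, a contradiction. So every edge joins two consecutive points of $Q$.
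\end{proof}

\begin{lemma}\label{lem:paths}
The maximum weight of a path in a nonempty family $\I$ equals $\opt(\I)$. Moreover, some linked set of value $\opt(\I)$ consists of right endpoints.
\end{lemma}

\begin{proof}
Given a path $(v_1,\dots,v_t)$, put $p_j=\min\{r_{v_j},r_{v_{j+1}}\}$ for $j<t$, and $p_t=r_{v_t}$. Then $v_j$ contains $p_j$, and for $j\geq 2$ it also contains $p_{j-1}$. Hence $\{p_1,\dots,p_t\}$ is a linked set of right endpoints that meets every interval of the path.

Conversely, let $Q=\{q_1<\dots<q_s\}$ have a monotone linking with links $J_1,\dots,J_{s-1}$. Assign every other interval that meets $Q$ to one point of $Q$ that it contains, and let $A_j$ list the intervals assigned to $q_j$. In the sequence
\[
(A_1,J_1,A_2,J_2,\dots,J_{s-1},A_s)
\]
consecutive intervals share a point of $Q$. So it is a path whose weight is the value of $Q$.
\end{proof}

\subsection{The first data reduction}

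Until the end of Section~\ref{sec:small}, fix a semi-proper representation $\I_0$ of $G$ and a proper interval deletion set $D$ of size $d$. Let $Z$ be the set of the $2d$ endpoints of the members of $D$. The $2d+1$ components of $\mathbb{R}\setminus Z$ are the \emph{cells}. An interval outside $D$ is \emph{crossing} if it contains a point of $Z$, and \emph{inner} otherwise. A \emph{block} is a connected component of the graph induced by the inner intervals, and its \emph{span} is the union of its members. The spans are pairwise disjoint closed intervals that avoid $Z$.

\begin{lemma}\label{lem:blocks}
Every block can be listed as $u_1,\dots,u_s$ so that both the left and the right endpoints increase and consecutive members intersect. Every crossing interval meets at most two spans.
\end{lemma}

\begin{proof}
Suppose that an inner interval $u$ contains another interval $v$. Then some claw includes $u$ and $v$. Its center is $u$, because every interval that meets $v$ also meets $u$. No leaf contains $u$, since it would then meet the other leaves. So every leaf has an endpoint in $u$. As $u$ avoids $Z$, the claw lies in $G\setminus D$, which is impossible. Hence the left and the right endpoints order a block in the same way, and consecutive members intersect because the block is connected.

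A crossing interval that meets three spans forms a claw in $G\setminus D$ with one member of each of the three blocks.
\end{proof}

\begin{redrule}\label{rule:1}
Shrink every span to a point. That is, apply to all intervals a nondecreasing surjection $\varphi\colon\mathbb{R}\to\mathbb{R}$ that identifies two distinct points exactly when they lie in the same span. Merge the images of the members of each block $B$ into one single-point interval of weight $|B|$, called a \emph{dot}. Let $\I_1$ be the resulting family.
\end{redrule}

\begin{lemma}\label{lem:rule1}
$\opt(\I_1)=\opt(\I_0)$.
\end{lemma}

\begin{proof}
If $Q$ is linked in $\I_0$, then $\varphi(Q)$ is linked in $\I_1$: take the image of a linking and discard the loops, which include all edges with inner links. The value does not decrease.

Conversely, take a set $Q$ with a monotone linking in $\I_1$. If $q\in Q$ is the dot of a block $u_1,\dots,u_s$, replace it by the points $l_{u_1}<r_{u_1}<r_{u_2}<\dots<r_{u_s}$. By Lemma~\ref{lem:blocks}, these can be linked in order by $u_1,\dots,u_s$. Replace every other $q\in Q$ by its unique preimage. In both cases the new points lie in $\varphi^{-1}(q)$ and include both of its ends. The link of two consecutive points $q<q'$ of $Q$ is the image of a non-inner interval that meets $\varphi^{-1}(q)$ and $\varphi^{-1}(q')$. This interval contains the last point of the former and the first point of the latter. So the new set has a monotone linking in $\I_0$.

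Finally, let an interval of $\I_0$ meet $\varphi^{-1}(q)$ for some $q\in Q$. Either it contains an end of $\varphi^{-1}(q)$, or it lies inside $\varphi^{-1}(q)$. In the second case it is inner, so it belongs to the block of $q$, and its right endpoint is a new point. Thus the value does not decrease.
\end{proof}

From now on $D$, $Z$, the cells, and the crossing intervals refer to their images under $\varphi$. For $z\in Z$, let $K_z$ be the set of crossing intervals whose leftmost point of $Z$ is $z$. These sets partition the crossing intervals. The union $U_z$ of the members of $K_z$ is empty or an interval, and it is covered by the two members that reach furthest to the left and to the right. Lemma~\ref{lem:blocks} therefore gives the following.

\begin{observation}\label{obs:four}
Each $U_z$ contains at most four dots.
\end{observation}

\subsection{The second data reduction}

A dot is \emph{free} if it lies in no crossing interval.

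\begin{redrule}\label{rule:2}
In every cell with more than $d+1$ free dots, keep $d+1$ heaviest ones and delete the other free dots. Let $\I_2$ be the resulting family.
\end{redrule}

\begin{lemma}\label{lem:rule2}
$\opt(\I_2)=\opt(\I_1)$.
\end{lemma}

\begin{proof}
The free dots of a cell all have the same neighbors, namely the members of $D$ that contain the cell. So a path visits at most $d+1$ of them, and each visited dot that was deleted can be exchanged for an unvisited one that was kept. The weight does not decrease, and Lemma~\ref{lem:paths} applies.
\end{proof}

\subsection{The third data reduction}

It remains to thin out the cliques $K_z$. This is possible because few of their members are needed as links. Put $\beta=8d+19$.

\begin{lemma}\label{lem:sparse}
Let $Q$ be a smallest linked set of maximum value in $\I_2$. Then $|Q\cap U_z|\leq\beta$ for every $z\in Z$.
\end{lemma}

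\begin{proof}
Call the dots of $\I_2$ and the points of $Z$ \emph{sites}. Every member of $\I_2$ contains a site. Take a monotone linking of $Q$, and suppose that $p<q<q'<p'$ are consecutive points of $Q$ with no site in $[p,p']$. Then every interval that contains $q$ or $q'$ also contains $p$ or $p'$. In particular, the link of $qq'$ contains $p$ or $p'$; by symmetry, say $p$. It can then serve as the link of $pq'$. So $Q\setminus\{q\}$ is linked and has the same value as $Q$, a contradiction.

By Observation~\ref{obs:four}, $U_z$ contains at most $2d+4$ sites. Removing them leaves at most $2d+5$ pieces, each with at most three points of $Q$. Hence $|Q\cap U_z|\leq(2d+4)+3(2d+5)=\beta$.
\end{proof}

\begin{redrule}\label{rule:3}
For every $z\in Z$ with $|K_z|>4\beta$, mark a set $L_z$ of $2\beta$ members of $K_z$ with the smallest left endpoints. Among the other members, mark a set $R_z$ of $2\beta$ with the largest right endpoints. Replace the remaining, \emph{unmarked} members of $K_z$ by the single-point interval $\{z\}$, whose weight is their number. Let $\I_3$ be the resulting family.
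\end{redrule}

\begin{lemma}\label{lem:rule3}
$\opt(\I_3)=\opt(\I_2)$.
\end{lemma}

\begin{proof}
A single-point interval is never a link. So a linking in $\I_3$ is also a linking in $\I_2$, where the value is at least as large.

Conversely, take $Q$ as in Lemma~\ref{lem:sparse}, with a monotone linking. Let $Y_z$ be the set of points of $Q$ that lie in an unmarked member of $K_z$. For every $z$ with $Y_z\neq\emptyset$, change the linking as follows. Delete the edges whose links are unmarked members of $K_z$, add the point $z$ if it is missing, and join every $y\in Y_z\setminus\{z\}$ to $z$. The multigraph stays connected, because both ends of a deleted edge lie in $Y_z$.

As the link of $yz$ take an unused member of $L_z$ if $y<z$, and an unused member of $R_z$ if $y>z$. It contains $z$, and it contains $y$ because it reaches at least as far in that direction as every unmarked member. There are enough unused members: since $|Q\cap U_z|\leq\beta$, the monotone linking had fewer than $\beta$ links in $K_z$, and at most $\beta$ new links are needed.

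The new set is linked in $\I_3$. It contains $Q$, and it contains $z$ whenever $Q$ meets an unmarked member of $K_z$. So its value is at least $\opt(\I_2)$.
\end{proof}

\section{Small weighted interval graphs}\label{sec:small}

We now bound the size of the reduced family and the time needed to pass to it and back.

\begin{theorem}\label{thm:kernel}
The family $\I_3$ has $O(\min\{n,d^{2}\})$ members and can be computed from $\I_0$ and $D$ in $O(n)$ time. Given a set of endpoints of value $\opt(\I_3)$ with a monotone linking in $\I_3$, a longest path of $G$ can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
No rule increases the number of intervals. The family $\I_3$ consists of the $d$ members of $D$, at most $(2d+1)(d+1)$ free dots, at most $8d$ other dots (Observation~\ref{obs:four}), and at most $4\beta+1$ intervals for each of the $2d$ sets $K_z$.

One scan of the sorted endpoints finds the cell of each endpoint outside $Z$, and hence the inner intervals and the sets $K_z$. A scan that counts the open inner intervals finds the spans. Reduction Rule~\ref{rule:1} gives all endpoints in a span the same number. A scan that counts the open crossing intervals finds the free dots. Their weights are at most $n$, so we can bucket sort them and apply Reduction Rule~\ref{rule:2} with one counter per cell. The sets $L_z$ and $R_z$ are found by one scan in each direction, with one counter per point $z$. All this takes $O(n)$ time.

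The given linking of $\I_3$ is also a linking in $\I_1$, and there the value of the set is at least as large. The proof of Lemma~\ref{lem:rule1} turns it into a monotone linking in $\I_0$, and the proof of Lemma~\ref{lem:paths} turns that into a path of $G$. Each conversion takes a constant number of scans. The path has at least $\opt(\I_3)$ vertices, so it is a longest path by Lemmas~\ref{lem:paths}, \ref{lem:rule1}, \ref{lem:rule2}, and~\ref{lem:rule3}.
\end{proof}

\section{Parameterized longest path on interval graphs}\label{sec:algorithm}

\subsection{The algorithm for weighted interval graphs}

Let $\I$ be an arbitrary family of $N\geq 1$ intervals $I_i=[l_i,r_i]$ with weights $w_i$, numbered so that $r_1\leq\dots\leq r_N$. Let $X$ be the set of their right endpoints. For $0\leq i\leq N$ and $a\in X\cup\{-\infty\}$, put
\[
\I_i(a)=\{I_j: j\leq i,\ l_j>a\}.
\]
For $b\in X$, let $F_i(a,b)$ be the maximum value of a linked set $Q\subseteq X$ with $\max Q=b$, where both the linking and the value refer to the family $\I_i(a)$. Note that $F_0(a,b)=0$ and $F_i(b,b)=0$.

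\begin{lemma}\label{lem:recurrence}
Let $i\geq 1$. If $a<l_i\leq b\leq r_i$, then
\begin{equation}\label{eq:rec}
F_i(a,b)=w_i+\max_{x\in X,\ l_i\leq x\leq b}\bigl(F_{i-1}(a,x)+F_{i-1}(x,b)\bigr).
\end{equation}
Otherwise $F_i(a,b)=F_{i-1}(a,b)$.
\end{lemma}

\begin{proof}
If $l_i\leq a$, then $I_i\notin\I_i(a)$. If $b<l_i$, then $I_i$ misses every set with maximum $b$. If $b>r_i$, then no member of $\I_i(a)$ contains $b$, so $Q=\{b\}$ and both entries are $0$. Now let $a<l_i\leq b\leq r_i$.

We first show that every term on the right of~\eqref{eq:rec} can be achieved. For $x=b$, take a set that attains $F_{i-1}(a,b)$; it also meets $I_i$. For $x<b$, take sets $Q'$ and $Q''$ that attain $F_{i-1}(a,x)$ and $F_{i-1}(x,b)$. The intervals that meet $Q'$ have left endpoints at most $x$, so none of them belongs to $\I_{i-1}(x)$. Thus the two sets use different links and count different intervals. Also $Q''\subseteq(x,b]$, since either $Q''=\{b\}$ or each of its points lies in a link. So $I_i$ can link $x$ to $\min Q''$. Hence $Q'\cup Q''$ is linked in $\I_i(a)$, with value at least $w_i+F_{i-1}(a,x)+F_{i-1}(x,b)$.

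Conversely, let $Q=\{q_1<\dots<q_s\}$ attain $F_i(a,b)$, and let $J_1,\dots,J_{s-1}$ be the links of a monotone linking. If $I_i$ is not among them, then the term $x=b$ bounds the value of $Q$. Otherwise choose the monotone linking so that $I_i=J_j$ with $j$ as large as possible, and put $x=q_j$. Every $J_h$ with $h>j$ has its left endpoint to the right of $x$. Indeed, otherwise both $J_h$ and $I_i$ would contain $[q_j,q_{h+1}]$, and we could swap them. So $Q'=\{q_1,\dots,q_j\}$ is linked in $\I_{i-1}(a)$, and $Q''=Q\setminus Q'$ is linked in $\I_{i-1}(x)$. A member of $\I_{i-1}(a)$ that meets $Q''$ but not $Q'$ lies to the right of $x$, and so belongs to $\I_{i-1}(x)$. Hence the value of $Q$ is at most $w_i+F_{i-1}(a,x)+F_{i-1}(x,b)$.
\end{proof}

\begin{algorithm}[htb]
\caption{Maximum weight of a path in a family of intervals}\label{alg}
\begin{algorithmic}[1]
\STATE $F_0(a,b)\leftarrow 0$ for all $a\in X\cup\{-\infty\}$ and $b\in X$
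\FOR{$i=1$ to $N$}
  \FOR{all $a\in X\cup\{-\infty\}$ and $b\in X$}
    \STATE \textbf{if} $a<l_i\leq b\leq r_i$ \textbf{then} compute $F_i(a,b)$ by~\eqref{eq:rec} \textbf{else} $F_i(a,b)\leftarrow F_{i-1}(a,b)$
  \ENDFOR
\ENDFOR
\RETURN $\max_{b\in X}F_N(-\infty,b)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dp}
Algorithm~\ref{alg} computes $\opt(\I)$ in $O(N^{4})$ time. A set of endpoints of this value, with a monotone linking, can be found within the same time.
\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:paths} and~\ref{lem:recurrence}. There are $O(N^{3})$ entries, and each takes $O(N)$ time. The construction in the proof of Lemma~\ref{lem:recurrence} joins monotone linkings into a monotone linking, so we recover one by tracing back the maximizers $x$. For each $i$, the entries $F_i(a,b)$ visited have disjoint ranges $(a,b]$, so only $O(N^{2})$ entries are visited in total.
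\end{proof}

\subsection{The general algorithm}

The following theorem contains the main theorem of~\cite{GMN}.

\begin{theorem}\label{thm:main}
Let an interval graph $G$ with $n$ vertices and $m$ edges be given by an interval representation with sorted endpoints. Let $k$ be the least number of vertices whose deletion makes $G$ a proper interval graph.
\begin{enumerate}
\item In $O(n+m)$ time one can find a proper interval deletion set $D$ with $|D|\leq 4k$.
\item In $O(n)$ time one can find a semi-proper representation $\I_0$ of $G$.
\item From any such $D$ and $\I_0$, one can find a longest path of $G$ in $O(n+\min\{n,k^{2}\}^{4})$ time. This is both $O(n+k^{8})$ and $O(k^{6}n)$, and in particular $O(k^{9}n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two statements are Theorems~\ref{thm:approx} and~\ref{thm:semiproper}. For the third, compute $\I_3$ by Theorem~\ref{thm:kernel}; it has $N=O(\min\{n,k^{2}\})$ members. Apply Theorem~\ref{thm:dp} to $\I_3$, and convert the result into a longest path of $G$ by Theorem~\ref{thm:kernel}. The total time is $O(n+N^{4})$, and $N^{4}\leq nN^{3}=O(k^{6}n)$.
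\end{proof}

\section{Outlook and Discussion}

Only Theorem~\ref{thm:approx} looks at the edges of $G$, and on dense graphs this can be avoided. Apply Theorem~\ref{thm:semiproper} to the current graph. If some interval contains another, then this happens for two intervals that are consecutive in the order of left endpoints, and the proof of that theorem yields a claw in $O(n)$ time. Delete the claw and repeat. At most $k$ claws are deleted, so a longest path can be computed from the sorted representation alone in $O(kn+k^{8})$ time.

The exponent $8$ comes from running an $O(N^{4})$-time algorithm on $O(k^{2})$ intervals. Any faster algorithm for maximum-weight paths in interval graphs would lower it. So would a linear-time reduction to $O(k)$ weighted intervals, and we leave open whether such a reduction exists.

\end{document}
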